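\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\p}{\partial}
\newcommand{\Z}{\mathcal Z}
\newcommand{\M}{\mathcal M}
\newcommand{\g}{\mathfrak g}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\title{The horizon function bounds the infrared free energy in QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the free energy per unit volume $w_k(H)$ of $SU(N)$ lattice gauge theory in minimal Landau gauge, with a source $H_\mu^b\cos(kx_1)$. Zwanziger's bound on $w_k(H)$ is linear in $k$, and is optimal if one knows only that the field lies in the Gribov region. We prove that as $k\to0$ it may be multiplied by a factor $Z\le1$ that depends only on the ensemble without source. In a single symmetric phase, $Z$ is minus the horizon function per degree of freedom, so the horizon condition implies $w_k(H)=o(k)$. For the Wilson action we prove that the infrared slope is strictly below the old bound, at every coupling and for every choice of Gribov copies. The new bound extends to arbitrary periodic sources, and a model shows that it is optimal given the local statistics of the field.
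\end{abstract}

\section{Introduction}

Large-volume simulations in three and four dimensions find a Landau-gauge gluon propagator that does not vanish at zero momentum \cite{CM,BIMS}. Yet the Gribov horizon leaves very little room for fields of long wavelength \cite{Gribov,Z91}. This constraint is most cleanly expressed through the free energy,
\begin{equation}
\exp W(J)=\int_\Omega d\rho\ \exp(J,A),
\end{equation}
where $\rho$ is the gauge-fixed probability distribution and $\Omega$ is the Gribov region. For the source $J_\mu^b=H_\mu^b\cos(kx_1)$, with $H_1^b=0$, write $w_k(H)=W(J)/V$.

A bound $w_k(H)\le{\rm const}\,k|H|$ was proved in \cite{Z91}. Zwanziger \cite{Z12} sharpened it to
\begin{equation}\label{old}
w_k(H)\le 2^{-1/2}k\,\|H\|,\qquad \|H\|=\tr[(H^aH^a)^{1/2}],
\end{equation}
and identified the right side with the asymptotic free energy at large $H$. The trace norm is the one appropriate to $SU(2)$; its $SU(N)$ form is (\ref{norm}) below. Maas and Zwanziger \cite{MZ} derived the finite-volume correction and the resulting bounds on the magnetization. Their simulations fell well short of (\ref{old}). They pointed to limited sampling as a possible cause, and used a spherical toy model to show that one mode is unlikely to reach the horizon while the others fluctuate. To our knowledge (\ref{old}) has remained the best bound.

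Equality in (\ref{old}) requires a plane wave on an otherwise empty background. A source of fixed strength gains only $O(k)$ per unit volume, which cannot pay for removing the short-distance fluctuations. Those fluctuations soften the Faddeev-Popov operator and bring the horizon closer. We shall prove that, in lattice units,
\begin{equation}\label{new}
\limsup_{k\to0}\frac{w_k(H)}{k}\ \le\ 2^{-1/2}\,Z\,\|H\|,\qquad 0\le Z\le1 .
\end{equation}
The constant $Z$ is defined in sect.~3 for every ensemble. For a symmetric ensemble with a single ergodic phase it is
\begin{equation}\label{Zh}
Z=\lim_{\eta\downarrow0}\lim_{V\to\infty}\frac1{dV}\Big\langle\sum_{x,\mu}\frac{\re\tr U_\mu(x)}N-\sum_{\mu,a}\frac{\big(B_{\mu a},(M+\eta)^{-1}B_{\mu a}\big)}{N^2-1}\Big\rangle .
\end{equation}
Here $d$ is the dimension, $M$ is the Faddeev-Popov matrix, $B_{\mu a}=D_\mu^\dagger t^a$, and the average is taken without source. Apart from the regulator $\eta$, this is minus the lattice horizon function of \cite{Z94} per degree of freedom. The horizon condition is $Z=0$.

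Section 2 proves a tensor form of (\ref{new}) for any periodic source and any ensemble in $\Omega$. Section 3 specializes to plane waves and shows that, for the Wilson action, the slope is always strictly smaller than in (\ref{old}). Section 4 shows that the bound of sect.~2 is attained.

Several ingredients are borrowed. The horizon tensor, and its origin in Bloch waves of $M$, are due to Zwanziger \cite{Z94}. Lemma 1 is essentially in \cite{Z91}, and the trial wave of sect.~3 is that of \cite{MZ}. Correctors and oscillating test functions are standard in homogenization theory \cite{PV,MT}. The new step is to show that the horizon tensor of the unperturbed ensemble limits the response to a source of any fixed strength.

\section{General properties of the free energy at long wavelength}

We use periodic lattices of volume $V=L^d$, $d\ge2$, with $L$ in a fixed unbounded set. On $\g=su(N)$ put $(X,Y)=-2\tr XY$, with orthonormal basis $t^a$. We extend this to a Hermitian product on $\g_{\mathbb C}$, antilinear in the first argument. Let $A_\mu$ be the traceless part of $(U_\mu-U_\mu^\dagger)/2$, and define a symmetric operator $S_\mu(x)$ on $\g$ by
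\begin{equation}\label{S}
(X,S_\mu X)=-2\re\tr(U_\mu X^2)=|X|^2-\|(1-U_\mu)X\|_{\rm HS}^2 .
\end{equation}
With $\nabla_\mu\omega=\omega(x+\hat\mu)-\omega(x)$ and $\bar\omega_\mu=[\omega(x+\hat\mu)+\omega(x)]/2$, the lattice covariant derivative and the Faddeev-Popov form are \cite{Z94,SZ}
\begin{equation}
D_\mu\omega=S_\mu\nabla_\mu\omega+[A_\mu,\bar\omega_\mu],\qquad
Q(\omega',\omega)=\sum_{x,\mu}(\nabla_\mu\omega',D_\mu\omega)=(\omega',M\omega).
\end{equation}
The Gribov region $\Omega_L$ consists of the configurations with $\nabla\cdot A=0$ and $Q(\omega)\equiv Q(\omega,\omega)\ge0$. Transversality makes $Q$ Hermitian, because it gives $\sum(\nabla_\mu\omega',[A_\mu,\bar\omega_\mu])=-\sum(\bar\omega'_\mu,[A_\mu,\nabla_\mu\omega])$. An \emph{ensemble} is any family of probability measures $\rho_L$ on $\Omega_L$.

We take sources $J_\mu(x)=j_\mu(kx)$, where $j$ is a real $\g$-valued trigonometric polynomial of period $2\pi$ in each variable. A momentum is \emph{allowed} if it is a multiple of $2\pi/L$. For $k>0$, let $w_k(j)$ be the upper limit of $W(J)/V$ as $L\to\infty$ with allowed momenta tending to $k$. The long-wavelength modes are
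\begin{equation}
\hat A_\mu(m)=\frac1{kV}\sum_xA_\mu(x)e^{-ikm\cdot x},\qquad m\in\mathbb Z^d,
\end{equation}
so that $(J,A)=kV\sum_m(\hat\jmath(m),\hat A(m))$.

\begin{lemma}
For $U\in\Omega_L$ and small allowed $k>0$, one has $|\hat A(0)|\le C/(kL)$ and $|\hat A(m)|\le C_m$. In particular $|(J,A)|\le C_jkV$.
\end{lemma}

\begin{proof}
Positivity of $Q(e^{\pm2\pi ix_\mu/L}v)$ for all $v\in\g_{\mathbb C}$ gives $k\|\ad\hat A_\mu(0)\|\le2\tan(\pi/L)$. Next take unit vectors $v,v'$ and put $\omega'=e^{ikx_\mu}v'$, $\omega=e^{ik(x_\mu-m\cdot x)}v$. Both $Q(\omega)$ and $Q(\omega')$ are $O(k^2V)$, and by the Schwarz inequality so is $Q(\omega',\omega)$. Its $S$ term is $O(k^2V)$. Its other term is $-ik^2V[1+O(k)]\,(v',[\hat A_\mu(m),v])$. Since $\ad$ is injective, $\hat A_\mu(m)$ is bounded.
\end{proof}

We next describe the local statistics of the ensemble. Let $\tau_x$ denote translation. For periodic $U$, let $R_U$ be the uniform measure on its $V$ translates, regarded as configurations on $\mathbb Z^d$. The translation-invariant probability measures on such configurations form a compact metrizable space under weak convergence. We call $\nu$ a \emph{phase} if every neighborhood $\mathcal N$ of $\nu$ satisfies
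\begin{equation}
\limsup_{L\to\infty}V^{-1}\ln\rho_L(R_U\in\mathcal N)=0 .
\end{equation}
By a finite covering, a closed set containing no phase has probability at most $e^{-cV}$ for large $L$, with $c>0$. Hence phases exist, and they form a closed set. Each phase is carried by transverse configurations for which $Q(\omega)\ge0$ whenever $\omega$ has finite support.

A function $\chi\in L^2(\nu;\g_{\mathbb C})$ defines a field $\chi(\tau_xU)$. In this way $\nabla_\mu$ and $D_\mu$ become bounded operators on $L^2(\nu;\g_{\mathbb C})$, and $\M=\sum_\mu\nabla_\mu^\dagger D_\mu$ is self-adjoint. It is non-negative: restrict the field to a large box, take the expectation of $Q\ge0$, and divide by the volume of the box.

Let $E$ be the conditional expectation of $\nu$ on translation-invariant events. For constant $\xi=(\xi_\mu)\in\g_{\mathbb C}^d$, put $b_\xi=\sum_\mu D_\mu^\dagger\xi_\mu$ and
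\begin{equation}\label{Zeta}
\Z^\eta_\nu(\xi)=E\Big[\sum_\mu(\xi_\mu,S_\mu\xi_\mu)-\re\big(b_\xi,(\M+\eta)^{-1}b_\xi\big)\Big].
\end{equation}
Multiplication by an invariant function commutes with $\M$. Therefore these Hermitian forms are at most $|\xi|^2$ and decrease as $\eta\downarrow0$. Their limit $\Z_\nu$ is minus the horizon tensor per unit volume. It is non-random when $\nu$ is ergodic.

We call a constant Hermitian form $\Z$ \emph{admissible} if $\Z_\nu\le\Z$ almost surely in every phase. The form $|\xi|^2$ is always admissible.

Write $\oint$ for the mean over a period. A \emph{Bloch wave} is a function $\varphi(y)=e^{iq\cdot y}u(y)$, with $q\in\mathbb R^d$ and $u$ a $\g_{\mathbb C}$-valued trigonometric polynomial. Let $\Omega(\Z)$ be the set of real transverse trigonometric polynomials $a$ of zero mean such that
\begin{equation}\label{region}
\oint\Big[\Z(\p\varphi)+\re\sum_\mu(\p_\mu\varphi,[a_\mu,\varphi])\Big]\ge0\quad\mbox{for all Bloch waves }\varphi .
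\end{equation}
For $\Z=|\xi|^2$ this is the continuum Gribov condition in infinite volume. Define
\begin{equation}
w_{\rm as}(j;\Z)=\sup_{a\in\Omega(\Z)}\oint(j,a).
\end{equation}
The argument of Lemma 1 shows that this is not $+\infty$.

\begin{theorem}
Let $\Z$ be admissible. For each $j$ and $\epsilon>0$ there is $\delta>0$ such that
\begin{equation}\label{main}
w_k(\lambda j)\le\lambda k\,[\,w_{\rm as}(j;\Z)+\epsilon\,]\qquad\mbox{for }0<k<\delta,\quad0<\lambda<\delta/k .
\end{equation}
\end{theorem}

The main step concerns individual configurations.

\begin{lemma}
Let $U_n\in\Omega_{L_n}$, and let $k_n\to0$ be allowed momenta with $k_nL_n\to\infty$. Suppose that $R_{U_n}$ tends to a phase $\nu$, and that $\hat A_n(m)\to\hat a(m)$ for each $m$. Then the formal series $a=\sum\hat a(m)e^{im\cdot y}$ is transverse, has zero mean, and satisfies (\ref{region}) for every admissible $\Z$.
\end{lemma}

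\begin{proof}
Transversality passes to the limit, and $\hat a(0)=0$ by Lemma 1. For a given $\varphi$, only finitely many $\hat a(m)$ enter (\ref{region}).

\emph{Choice of corrector.} For a linear map $\xi\mapsto\chi_\xi\in L^2(\nu;\g_{\mathbb C})$, define a Hermitian form depending on $U$,
\begin{equation}\label{F}
F(U)[\xi]=\re\sum_\mu\big\{(\xi_\mu,S_\mu\xi_\mu)+2(\xi_\mu,D_\mu\chi_\xi)+(\nabla_\mu\chi_\xi,D_\mu\chi_\xi)\big\}.
\end{equation}
The choice $\chi_\xi=-(\M+\eta)^{-1}b_\xi$ gives $EF[\xi]=\Z_\nu^\eta(\xi)-\eta E|\chi_\xi|^2$. This is checked by integrating over an arbitrary invariant set.

Let $\lambda_+$ denote the positive part of the largest eigenvalue. By admissibility, Dini's theorem on the unit sphere, and bounded convergence, $\int\lambda_+(\Z_\nu^\eta-\Z)\,d\nu\to0$ as $\eta\downarrow0$. Now $F\in L^1$ depends continuously on $\chi\in L^2$, so we may approximate $\chi$ by a continuous function of finitely many links. By the mean ergodic theorem, we may then approximate $EF$ by the average $F^\ell$ of $F$ over the translations in a cube of side $\ell$. Thus for each $\epsilon>0$ there are a continuous local $\chi$ and an $\ell$ with
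\begin{equation}\label{cell}
\int\lambda_+(F^\ell-\Z)\,d\nu<\epsilon .
\end{equation}

\emph{Trial function.} Fix a Bloch wave $\varphi$. Since $k_nL_n\to\infty$, there are $q_n\to q$ such that $k_nq_n$ is allowed. Let $\varphi_n=e^{iq_n\cdot y}u(y)$. Suppressing $n$ on $k$ and $U$, put
\begin{equation}
\phi(x)=\varphi_n(kx),\qquad\xi(x)=(\p\varphi_n)(kx),\qquad\psi(x)=k\,\chi_{\xi(x)}(\tau_xU).
\end{equation}
Since $Q$ is Hermitian,
\begin{equation}
Q(\phi+\psi)=Q(\phi)+2\re\sum_{x,\mu}(\nabla_\mu\phi,D_\mu\psi)+Q(\psi).
\end{equation}
We have $\nabla_\mu\phi=k\xi_\mu+O(k^2)$, and $\xi$ changes by $O(k)$ across a link. Therefore
\begin{equation}\label{key}
0\le\frac{Q(\phi+\psi)}{k^2V}=\frac1{k^2V}\re\sum_{x,\mu}(\nabla_\mu\phi,[A_\mu,\bar\phi_\mu])+\frac1V\sum_xF(\tau_xU)[\xi(x)]+O(k),
\end{equation}
uniformly in $U$. The term that couples to the long-wavelength field contains no corrector.

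\emph{The limit.} The first term on the right of (\ref{key}) is a finite linear combination of the $\hat A_n(m)$ with convergent coefficients. It tends to $\oint\re\sum_\mu(\p_\mu\varphi,[a_\mu,\varphi])$. In the second term, replacing $F$ by $F^\ell$ costs $O(k\ell)$. That term is therefore at most
\begin{equation}
\frac1V\sum_x\Z(\xi(x))+\sup|\xi|^2\int\lambda_+(F^\ell-\Z)\,dR_{U_n}+O(k\ell).
\end{equation}
The sum tends to $\oint\Z(\p\varphi)$. The integrand is continuous and local, so by (\ref{cell}) the integral is eventually less than $\epsilon$. Letting $\epsilon\to0$ gives (\ref{region}).
\end{proof}

\begin{proof}[Proof of Theorem 1]
Suppose there are $k_n\to0$ and $\lambda_nk_n\to0$ with $w_{k_n}(\lambda_nj)>s\lambda_nk_n$, where $s>w_{\rm as}(j;\Z)$. For each $r$, the event that $R_U$ is at distance at least $1/r$ from all phases has probability at most $e^{-c_rV}$. By Lemma 1 it contributes at most $\exp[(C_j\lambda k-c_r)V]$ to $\exp W$. This is negligible compared with $\exp(s\lambda kV)$ once $(C_j+|s|)\lambda k<c_r$.

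Let $r$ grow slowly with $n$, take $L_n$ large enough, and replace $k_n$ by a nearby allowed momentum. We obtain $U_n\in\Omega_{L_n}$ such that $k_nL_n\to\infty$, the distance from $R_{U_n}$ to the phases tends to zero, and
\begin{equation}\label{select}
\sum_m(\hat\jmath(m),\hat A_n(m))\ge s-o(1).
\end{equation}
By compactness and Lemma 1, a subsequence satisfies the hypotheses of Lemma 2. Its limit obeys $\oint(j,a)\ge s$. The Fej\'er means of $a$ are averages of its translates, so they also satisfy (\ref{region}) and belong to $\Omega(\Z)$. Their pairings with $j$ tend to $\oint(j,a)$. Hence $w_{\rm as}(j;\Z)\ge s$, a contradiction.
\end{proof}

\section{Plane-wave source}

Let $Z$ be the least number for which $Z|\xi|^2$ is admissible. Clearly $Z\le1$. Lemma 2 with $\varphi=e^{iq\cdot y}v$ shows that $Z\ge0$.

Suppose that the ensemble is invariant under global color rotations and the hypercubic group, and that it has a single phase $\nu$, which is ergodic. Then $\nu$ has the same symmetries, so $\Z^\eta_\nu$ is a multiple of $|\xi|^2$ and $\Z_\nu=Z|\xi|^2$. Taking the trace of (\ref{Zeta}) gives (\ref{Zh}). The limit $V\to\infty$ there is justified because $R_U\to\nu$ in probability, and $(M+\eta)^{-1}$ is a uniform limit of polynomials in $M$.

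Now take $j=H\cos y_1$ with $H_1=0$, and define
\begin{equation}\label{norm}
\|H\|=\max\Big\{\sum_{i\ge2}(H_i,\alpha_i):\ \|\ad(p\cdot\alpha)\|\le|p|\ \mbox{ for all real }p\perp\hat1\Big\}.
\end{equation}
For $SU(2)$ one has $\|\ad X\|=|X|$, so this is the dual of the operator norm, which is the trace norm in (\ref{old}). For larger groups the two differ. In $SU(3)$, for example, $\|\ad t^8\|=\sqrt3/2$.

\begin{theorem}
$w_{\rm as}(H\cos y_1;Z|\xi|^2)=2^{-1/2}Z\|H\|$. Consequently (\ref{new}) holds for every ensemble.
\end{theorem}

\begin{proof}
For $a\in\Omega(Z|\xi|^2)$ put $\alpha=2\oint a\cos y_1$, so that $\oint(j,a)=\frac12(H,\alpha)$. Let $p\perp\hat1$ be a unit vector, and let $v$ be a unit eigenvector, $[p\cdot\alpha,v]=i\theta v$. Insert
\begin{equation}\label{trial}
\varphi=e^{isp\cdot y}(1+sb\cos y_1)\,v
\end{equation}
in (\ref{region}). Since $a$ has zero mean, the result is $s^2[Z(1+b^2/2)+b\theta]+O(s^3)\ge0$. Taking $b=\pm\sqrt2$ and $s\to0$ gives $|\theta|\le\sqrt2Z$. This proves the upper bound.

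For the lower bound we may take $Z=1$ by scaling. Let $a=\alpha\cos y_1$, with $\alpha_1=0$ and $\|\ad(p\cdot\alpha)\|\le\sqrt2|p|$. At transverse momentum $p$, the Faddeev-Popov operator splits into operators $-\p_1^2+p^2+\theta\cos y_1$ with $\theta^2\le2p^2$. It suffices to test these on periodic functions $\sum c_ne^{iny_1}$, since the bottom of the spectrum has zero quasi-momentum. For adjacent integers $n,n'$ with $|n'|>|n|$, use $|\theta c_nc_{n'}|\le\frac14\theta^2|c_n|^2+|c_{n'}|^2$. Summing gives
\begin{equation}
\sum_n|\theta c_nc_{n+1}|\le\sum_n(n^2+\theta^2/2)|c_n|^2 ,
\end{equation}
so the operators are non-negative and $a\in\Omega(|\xi|^2)$.
\end{proof}

For the Wilson action the improvement over (\ref{old}) is strict, with no assumption on the phases.

\begin{theorem}
For the Wilson action at any $0\le\beta<\infty$, there is $\kappa=\kappa(\beta,N,d)>0$ such that every gauge fixing into $\Omega_L$ satisfies
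\begin{equation}\label{strict}
\limsup_{k\to0}\frac{w_k(H)}k\le2^{-1/2}(1-\kappa)\|H\| .
\end{equation}
This holds with the same uniformity in the source strength as (\ref{main}).
\end{theorem}

\begin{proof}
For $P\in SU(N)$, let $\gamma(P)$ be the squared distance from $1$ to the spectrum of $P$. It is positive almost everywhere. For $\mu\ge2$, consider the gauge-invariant sum over plaquettes
\begin{equation}
G_\mu=V^{-1}\sum_x\sin^2(kx_1)\,\gamma(U_{1\mu}(x)).
\end{equation}
The Wilson measure has density at most $e^{KV}$ relative to Haar measure, with $K=\beta d(d-1)$. Under Haar measure, the plaquettes $U_{1\mu}(x)$ with $0\le x_1\le L-2$ are independent and Haar distributed, because each brings in a new link $U_\mu(x+\hat1)$. Since $\sin^2(kx_1)$ has mean $\frac12$, at least $V/4$ of them have $\sin^2(kx_1)\ge\frac14$ when $L\ge12$.

Choose $t$ so large that $\int e^{-t\gamma(P)/4}dP\le e^{-4(K+2)}$. The exponential Chebyshev inequality then gives $\rho_L(G_\mu\le1/t)\le e^{-V}$. So in selecting the configurations (\ref{select}) we may also require $G_\mu>1/t$ for all $\mu\ge2$.

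Define $\alpha$, $\theta$ and $v$ from the limit $a$ as in Theorem 2, and put $\delta_\mu(x)=1-(v,S_\mu(x)v)\ge0$. For a plaquette $P$ with links $U_l$,
\begin{equation}
\gamma(P)\|X\|^2_{\rm HS}\le\|(1-P)X\|_{\rm HS}^2\le4\sum_l\|(1-U_l)X\|_{\rm HS}^2 .
\end{equation}
Apply this to the real and imaginary parts of $v$, using (\ref{S}) and $|X|^2=2\|X\|_{\rm HS}^2$. The four $\delta$'s around $P$ then sum to at least $\gamma(P)/8$. Hence
\begin{equation}
V^{-1}\sum_x\sin^2(kx_1)\,(\delta_1+\delta_\mu)\ge\frac1{16t}-O(k).
\end{equation}
Now use (\ref{key}) with $\chi=0$ and the wave (\ref{trial}), with $b^2=2$. Up to $O(s^3)$, and terms that vanish as $n\to\infty$, its second term is
\begin{equation}
\frac{s^2}V\sum_x\Big[\sum_{\mu\ge2}p_\mu^2(1-\delta_\mu)+2\sin^2(kx_1)(1-\delta_1)\Big]\le s^2\Big(2-\frac1{16t}\Big).
\end{equation}
Its first term tends to $s^2b\theta+O(s^3)$. Thus $|\theta|\le\sqrt2(1-\kappa)$ with $\kappa=1/(32t)$, and (\ref{strict}) follows as before.
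\end{proof}

\section{A model that saturates the bound}

Let $U^0$ be a transverse configuration of period $\ell$. Assume that its Faddeev-Popov form satisfies $Q_0(\omega)\ge c\|\nabla\omega\|^2$, with $c>0$, on all lattices with $L$ a multiple of $\ell$. Assume also that $U\mapsto A$ is a local diffeomorphism at each of its links. Any sufficiently weak transverse periodic field of zero mean qualifies. Let $\nu_0=R_{U^0}$, which is ergodic, and $\Z=\Z_{\nu_0}$.

\begin{theorem}
For each $j$ there is an ensemble whose only phase is $\nu_0$, and for which $\lim_{k\to0}w_k(j)/k=w_{\rm as}(j;\Z)$.
\end{theorem}

\begin{proof}
Take $a\in\Omega(\Z)$ and $0<\epsilon<1$. Multiply each $\hat a_\mu(m)$ by $ikm_\mu/(1-e^{-ikm_\mu})$, read as $1$ when $m_\mu=0$. This gives a real field $a^k=a+O(k)$ for which $a^k(kx)$ is transverse on the lattice. Define $U$ near $U^0$ by
\begin{equation}
A(x)=A^0(x)+(1-\epsilon)\,k\,a^k(kx).
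\end{equation}
We claim that $U\in\Omega_L$ for small allowed $k$, uniformly in $L$. Since $S$ changes by $O(k)$,
\begin{equation}\label{split}
Q(\omega)=Q_0(\omega)+(1-\epsilon)T(\omega,\omega)+O(k)\|\nabla\omega\|^2,
\end{equation}
where $T(\omega',\omega)=k\sum(\nabla_\mu\omega',[a^k_\mu(kx),\bar\omega_\mu])$ is Hermitian. Write $\omega=\phi+\psi$, where $\phi=\sum_{|p|\le\sqrt k}v_pe^{ip\cdot x}$ contains the low modes. Put $\Z[\phi]=V\sum_p\Z(ip\otimes v_p)$. We need three estimates.

(i) $Q_0(\omega)\ge\Z[\phi]-O(\sqrt k)\|\nabla\omega\|^2$. The form $Q_0$ does not mix momentum classes modulo $2\pi/\ell$, and each class contains at most one low mode. In such a class $\omega=e^{ip\cdot x}(v_p+f)$, with $f$ periodic and of zero mean. By Lemma 1, $A^0$ has zero mean. Hence $Q_0/V$ is the spatial mean of (\ref{F}), with $\xi=ip\otimes v_p$ and $\chi_\xi=f$, up to an error $O(|p|^3|v_p|^2+|p|\,\|f\|_\infty^2)$. On periodic functions of zero mean $\M$ has a gap, and $b_\xi$ is such a function. Minimizing over $f$ therefore gives $\Z(\xi)+O(|p|^3|v_p|^2)$. The remaining classes contribute non-negative amounts.

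(ii) $T(\omega,\omega)=T(\phi,\phi)+O(\sqrt k)\|\nabla\omega\|^2$. The difference is $2\re T(\phi,\psi)+T(\psi,\psi)$, which is $O(k)\|\nabla\omega\|\,\|\psi\|$. Also $\|\psi\|\le Ck^{-1/2}\|\nabla\omega\|$.

(iii) $T(\phi,\phi)\ge-\Z[\phi]-O(\sqrt k)\|\nabla\omega\|^2$. With the continuum form in place of $T$, this holds without error by (\ref{region}), applied to each momentum class modulo $k$. The two forms connect $p$ with $p'=p+km$ for finitely many $m\ne0$. Both are Hermitian, so in each matrix element we may let the derivative act on the smaller momentum. The matrix elements then differ by $O(\sqrt k)\,k\min(|p|,|p'|)$. This is $O(\sqrt k)|p||p'|$, because $\max(|p|,|p'|)\ge k/2$.

Inserting (i)--(iii) in (\ref{split}) gives $Q(\omega)\ge[\epsilon c-O(\sqrt k)]\|\nabla\omega\|^2$, which proves the claim.

Now let $a$ run through a maximizing sequence and let $\epsilon\to0$, both slowly as $k\to0$. We obtain configurations $U^{(k)}\in\Omega_L$ that tend uniformly to $U^0$ and satisfy $(J,A)\ge kV[w_{\rm as}(j;\Z)-o(1)]$. Here we used $(J,A^0)=0$ for small $k$. Define
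\begin{equation}
\rho_L\ \propto\ \delta_{U^0}+L^{-1}\sum_{0<k<k_0}e^{-k^2V}\delta_{U^{(k)}},
\end{equation}
where the sum is over allowed $k$ and $k_0$ is small. The normalization lies between 1 and 2. For any $k_1>0$, the terms with $k\ge k_1$ are exponentially suppressed, so $\nu_0$ is the only phase. Keeping a single term gives $w_k(j)\ge k[w_{\rm as}(j;\Z)-o(1)]-k^2$. Theorem 1 gives the opposite inequality in the limit.
\end{proof}

For $U^0=1$ this reproduces the optimality of (\ref{old}) at small $k$. In general it shows that, for these backgrounds, no better infrared bound follows from the Gribov condition and the phase alone.

\section{Conclusion}

The magnetization $m(k,H)=\p w_k/\p H$ inherits the new bound. At finite volume, convexity gives $(m(k,H),H')\le[w_k(H+tH')-w_k(H)]/t$. We use Lemma 1 for $w_k(H)$, and let $V\to\infty$, $k\to0$ and $t\to\infty$ in that order. For every fixed $H$ and $H'$,
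\begin{equation}
\limsup_{k\to0}\frac{(m(k,H),H')}k\le2^{-1/2}Z\,\|H'\| .
\end{equation}
If the horizon condition $Z=0$ holds, both the free energy and the magnetization are $o(k)$, at any fixed source strength. This strengthens the $O(k)$ suppression of the color response found in \cite{Z12,MZ}.

Theorem 3 shows that for the Wilson action, undersaturation at small $k$ is a property of the exact theory. The large-$H$ formula of \cite{Z12}, where it applies, cannot set in before $|H|$ is of order $1/k$ in lattice units. The limits $k\to0$ and $H\to\infty$ of $w_k(H)/(k\|H\|)$ then fail to commute. The model free energy of \cite{Z12} attains the slope (\ref{old}) at fixed $H$ whenever its function $g(k)$ is $o(k)$. That includes the choice $g\propto k^2$ needed for a finite non-zero propagator at $k=0$. For the $SU(2)$ Wilson theory, this form of the model is excluded by (\ref{strict}).

The constant $Z$ can be estimated in an ordinary simulation without source, and the horizon function has been measured in \cite{Cucchieri,NF}. For $SU(2)$ at $\beta=0$ on a $6^4$ lattice, Cucchieri \cite{Cucchieri} finds about $0.13$ for the unregulated analog of (\ref{Zh}). This suggests a large gain over (\ref{old}). It is only an indication, since (\ref{Zh}) requires $V\to\infty$ before $\eta\to0$.

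The horizon function is also commonly related to the Kugo-Ojima parameter, and to the inverse of the bare ghost dressing function at zero momentum; see \cite{NF,Boucaud}. On that reading, (\ref{new}) would gain a growing factor over (\ref{old}) as the four-dimensional cutoff is removed. We have neither used nor proved this identification.

All results here hold at fixed lattice spacing, and they give no rate of convergence in $k$. Whether the Wilson ensemble itself attains (\ref{new}) remains open.

\end{document}
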